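\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{The density of critical hypergraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypergraph is \emph{$(k+1)$-critical} if it has no proper $k$-colouring, but each of its proper subhypergraphs does. It has long been known that such a hypergraph can have only about $k-1$ edges per vertex, even if it is uniform and has no short cycles. In 2000, Kostochka and Stiebitz proved that $k-o(k)$ edges per vertex are needed when there are no edges of size two, and Bernshteyn later improved their bound to $k-4\sqrt{k}$.

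In this paper we close the gap for hypergraphs of large girth. For all $r \ge 3$ and $k \ge 2$, we show that the least number of edges per vertex in a $(k+1)$-critical $r$-uniform hypergraph of girth at least $g$ tends to exactly $k-1$ as $g \to \infty$. The lower bound comes from a general theorem on sparse systems of constraints, which also applies to list colouring.
\end{abstract}

\maketitle

\section{Introduction}

A colouring of the vertices of a hypergraph is \emph{proper} if no edge is monochromatic, and a hypergraph is \emph{$(k+1)$-critical} if it is minimal subject to having no proper colouring with $k$ colours. A lower bound on the number of edges in critical hypergraphs is a guarantee that sparse hypergraphs are colourable, and such bounds have been studied for many years (see the survey~\cite{Ko}). For graphs, Kostochka and Yancey~\cite{KY} proved that the minimum number of edges per vertex is $k/2+O(1)$, and determined it asymptotically for each fixed $k$.

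The answer is quite different if edges of size two are forbidden. Seymour~\cite{Se} proved that a $3$-critical hypergraph with $n$ vertices has at least $n$ edges. For general $k$, Abbott and Hare~\cite{AH} and Abbott, Hare and Zhou~\cite{AHZ} constructed $(k+1)$-critical uniform hypergraphs with roughly $(k-1)n$ edges, and sparse examples of arbitrarily large girth were given in~\cite{AKRWZ,KN,KR}. In the other direction, Kostochka and Stiebitz~\cite{KS} proved that a $(k+1)$-critical hypergraph without edges of size two has at least $(k-3k^{2/3})n$ edges, and Bernshteyn~\cite{Be} improved this to $(k-4\sqrt{k})n$. These bounds say nothing when $k$ is small, and to our knowledge nothing better has been published for hypergraphs of large girth. We are thus led to the following question:
$$\textup{How sparse can a critical hypergraph with no short cycles be?}$$
Let $d_r(k,g)$ denote the infimum of $e(G)/v(G)$ over all $(k+1)$-critical $r$-uniform hypergraphs $G$ of girth at least $g$. Our main theorem determines the limit of this quantity.

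\begin{theorem}\label{thm:main}
For every $r \ge 3$ and $k \ge 2$,
$$\lim_{g \to \infty} d_r(k,g) = k-1.$$
\end{theorem}

The new part of the theorem is the lower bound. We will prove it in the following stronger form, in which the hypergraph need not be uniform and the required girth is polynomial.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds for all $k \ge 2$ and $0 < \eps < 1$. Let $G$ be a hypergraph of girth at least $(k/\eps)^C$, all of whose edges have size at least three.
\begin{itemize}
\item[$(a)$] If $G$ is $(k+1)$-critical, then $e(G) > (k-1-\eps)\, v(G)$.
\item[$(b)$] If $e(G') \le (k-1-\eps)\, v(G')$ for every $G' \subseteq G$, then $G$ is $k$-choosable.
\end{itemize}
\end{theorem}

Let us be clear about what is not proved here. We do not determine the minimum density without an assumption on the girth, and our method does not apply to graphs. Kostochka and Stiebitz~\cite{KS} showed that $(k+1)$-critical triangle-free graphs have at least $(k-o(k))n$ edges, but we do not know whether Theorem~\ref{thm:main} holds for $r=2$.

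To see where the value $k-1$ comes from, recall the construction of Tutte~\cite{De}. Let $T$ be an $r$-uniform hypergraph that is not $(k-1)$-colourable, and for each vertex $v$ of $T$ add an edge consisting of $v$ and $r-1$ new vertices. If the new vertices all receive the same colour, then this colour cannot be used on $T$. By sharing the new vertices among many copies of $T$, we can ensure that every $k$-colouring fails in this way on some copy. Each additional colour therefore costs one edge per vertex, and we will see in Section~\ref{sec:construction} that the first two colours together cost little more than one. Theorem~\ref{thm:lower} says that in the absence of short cycles there is no cheaper way to force a large chromatic number.

The proof of the lower bound involves colouring some of the vertices in advance, and so it requires a setting that is closed under this operation. We introduce this setting, and state our second main result, in the next section.

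\section{Sparse systems of constraints}\label{sec:systems}

All hypergraphs in this paper are finite. Their edges are non-empty, and from now on they may have any size and may be repeated. The \emph{incidence graph} of a hypergraph is the bipartite graph that joins each edge to the vertices it contains. To avoid confusion, we will refer to the vertices of a graph as \emph{nodes}. The girth of a hypergraph is half the girth of its incidence graph.

A \emph{system} consists of a hypergraph with vertex set $V$, a finite non-empty list $L(v)$ for each $v \in V$, and a set $F(f) \subseteq \prod_{v \in f} L(v)$ of \emph{forbidden patterns} for each edge $f$. A \emph{colouring} assigns to each vertex an element of its list. It \emph{violates} $f$ if its restriction to $f$ lies in $F(f)$, and it is \emph{proper} if it violates no edge. For $S \subseteq V$, we write $e(S)$ for the number of edges contained in $S$; these edges form the subsystem \emph{induced} by $S$. We also set
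$$\rho_\eps(S) := \sum_{v \in S} \big( |L(v)| - 1 - \eps \big) - e(S).$$

\begin{definition}\label{def:separated}
A system is \emph{$\eps$-sparse} if $\rho_\eps(S) \ge 0$ for every $S \subseteq V$. It is \emph{separated} if, for every edge $f$,
\begin{itemize}
\item[$(i)$] any two distinct patterns in $F(f)$ differ at every vertex of $f$, and
\item[$(ii)$] $|F(f)| \le 1$ if $|f| \le 2$.
\end{itemize}
\end{definition}

Every list colouring problem on a hypergraph whose edges have size at least three is a separated system, and the same is true of the DP-colouring problems of Bernshteyn and Kostochka~\cite{BK}. Note also that every list in an $\eps$-sparse system has at least two elements. We can now state our general theorem.

\begin{theorem}\label{thm:systems}
There is an absolute constant $C$ such that the following holds for all $k \ge 2$ and $0 < \eps < 1$. Every separated $\eps$-sparse system with lists of size at most $k$ and girth at least $(k/\eps)^C$ has a proper colouring.
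\end{theorem}

It has the following consequence for minimal systems.

\begin{corollary}\label{cor:minimal}
Consider a separated system with lists of size at most $k$ and girth at least $(k/\eps)^C$. If the system has no proper colouring, but the subsystem induced by each proper subset of $V$ has one, then
$$e(V) > \sum_{v \in V} \big( |L(v)| - 1 - \eps \big).$$
\end{corollary}

If each edge forbids just one pattern, then this holds with $\eps = 0$ and without any condition on the girth, by a classical application of Hall's theorem; see Tarsi's lemma~\cite{AL} for the Boolean case, and Simpson~\cite{Si} for covering systems of the integers. Corollary~\ref{cor:minimal} says that at large girth an edge with up to $k$ separated patterns is worth no more than an edge with one. Some kind of separation is necessary. Indeed, place a Boolean variable on each edge of a cubic graph of large girth, and prescribe the parity of the sum at each node, in such a way that the prescribed parities have odd total. This is Tseitin's well-known example. It is $1/3$-sparse and has large girth, but it has no proper colouring.

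We will often use sparseness in the following form.

\begin{lemma}\label{lem:hall}
Let $m \ge 2$ be an integer. A system is $(1/m)$-sparse if and only if there exist weights $\theta(f,v) \in \{0,1/m,\ldots,1\}$, one for each edge $f$ and vertex $v \in f$, such that
\begin{equation}\label{eq:theta}
\sum_{v \in f} \theta(f,v) = 1 \qquad \text{and} \qquad \sum_{f \ni v} \theta(f,v) \le |L(v)| - 1 - \frac{1}{m}
\end{equation}
for every edge $f$ and every vertex $v$, respectively.
\end{lemma}

\begin{proof}
Given the weights, we obtain $\rho_{1/m}(S) \ge 0$ by summing over $v \in S$. For the converse, take $m$ copies of each edge and $m(|L(v)|-1)-1$ copies of each vertex $v$, and join copies of incident pairs. Sparseness implies Hall's condition, so some matching covers all of the copies of the edges. Let $m\,\theta(f,v)$ be the number of copies of $f$ that are matched to copies of $v$.
\end{proof}

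\subsection{An outline of the proof}

After a routine reduction, which we postpone to Section~\ref{sec:degrees}, we may assume that the degrees and the sizes of the edges are bounded. A minimal counterexample then has a colouring $\sigma$ that violates just one edge, and we will try to repair it. Changing the colour of a vertex may cause further edges to be violated, and in each of these we must change another vertex, and so on. We have no control over $\sigma$, so this process may grow exponentially and wrap around many long cycles.

The first idea is that, since the system is separated, each edge stands in the way of at most one change to $\sigma$. Using the weights from Lemma~\ref{lem:hall}, we can therefore make the choices in the process at random in such a way that the probability of being involved in the $i$th generation decays exponentially in $i$, \emph{at every vertex}. It follows that all of the vertices involved, except those near the violated edge, lie in a random set that is both rare and determined locally.

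The second idea is that a set of this kind has an outcome in which every subgraph of minimum degree at least two contains a long path of nodes of degree two. We prove this in Section~\ref{sec:rare} using the Lov\'asz Local Lemma. Finally, in Section~\ref{sec:repair}, we allow each vertex to use any of the colours that the process proposed for it, and consider a minimal obstruction to colouring from these smaller lists. The obstruction must contain a long path, and we will design the process so that this is impossible.

\section{Rare local events in graphs of large girth}\label{sec:rare}

The purpose of this section is to prove a lemma about random subsets of a graph $\Gamma$. Let $N_R(x)$ denote the set of nodes within distance $R$ of $x$, and suppose that we are given independent random variables $\xi_x$, one for each node, each taking finitely many values. We ignore outcomes of probability zero. A random set of nodes $B$ is \emph{$R$-local} if, for each $x$, the event $x \in B$ is determined by $(\xi_y : y \in N_R(x))$. A \emph{thread} in a graph $H$ is a path all of whose nodes have degree exactly two in $H$.

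\begin{lemma}\label{lem:thread}
Let $D \ge 3$ and $t,R \ge 1$ be integers. Let $\Gamma$ be a finite graph with maximum degree at most $D$ and girth greater than $8tR$, and let $x_0$ be a node of $\Gamma$. Let $B$ be an $R$-local random set such that
$$\Prob(x \in B) \le D^{-32tD}$$
for every node $x$. Then, with positive probability, every non-empty subgraph of $\Gamma[B \cup N_R(x_0)]$ with minimum degree at least two contains a thread with $t$ nodes.
\end{lemma}

It is essential for our application that the bound on $\Prob(x \in B)$ does not depend on $R$. It is known from entropy inequalities that a sparse factor of i.i.d.\ subgraph of a regular tree cannot have average degree much larger than two; see~\cite{BS,CHV} and~\cite[Theorem~1.13]{CMP}. Lemma~\ref{lem:thread} is in the same spirit, but it controls all subgraphs at once, and it assumes no symmetry.

For the rest of this section we fix $\Gamma$, $B$ and $x_0$ as in the lemma, and set
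$$\lambda := D^{24t} \qquad \text{and} \qquad T := 3t(R+1) \le 6tR.$$

\subsection{Blaming a direction}

A \emph{direction} at a node $x$ is either $x$ itself or a neighbour of $x$. The direction from $x$ to a node $y \in N_R(x)$ is $x$ if $y = x$, and is otherwise the second node on the unique shortest path from $x$ to $y$. Let $Q(x,z)$ be the set of $y \in N_R(x)$ that lie in direction $z$ from $x$. If $x$ is an interior node of a path $P$, then we say that a direction at $x$ \emph{leaves $P$} if it is not one of the two neighbours of $x$ on $P$.

\begin{observation}\label{obs:disjoint}
Let $P$ be a path with $T$ interior nodes, and let $x \ne x'$ be two of these nodes. If $z$ and $z'$ are directions at $x$ and $x'$ that leave $P$, then $Q(x,z) \cap Q(x',z') = \emptyset$.
\end{observation}

\begin{proof}
Given a node $y$ in both sets, walk from $y$ to $x$ along the shortest path, then along $P$ to $x'$, and then back to $y$ along the shortest path. This walk has positive length and never backtracks, so it contains a cycle. Its length is at most $T+2R \le 8tR$, a contradiction.
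\end{proof}

We next measure how much each direction contributes to the event $x \in B$. List the nodes of $\Gamma$ as $y_1,\ldots,y_n$, let $\cF_i$ be the $\sigma$-algebra generated by $\xi_{y_1},\ldots,\xi_{y_i}$, and set
$$Z_i(x) := \frac{\Prob(x \in B \mid \cF_i)}{\Prob(x \in B \mid \cF_{i-1})},$$
with $Z_i(x) := 1$ if the denominator is zero. Note that $\Ex[Z_i(x) \mid \cF_{i-1}] = 1$. Moreover, by independence, $Z_i(x)$ depends only on the variables in $N_R(x)$, and $Z_i(x) = 1$ if $y_i \notin N_R(x)$. Define
$$\Lambda(x,z) := \prod_{i \,:\, y_i \in Q(x,z)} Z_i(x),$$
and say that $x$ \emph{blames} the direction $z$ if $\Lambda(x,z) \ge \lambda$.

\begin{lemma}\label{lem:blame}
Every node of $B$ blames at least one direction. If the sets $Q(x_1,z_1),\ldots,Q(x_s,z_s)$ are disjoint, then the probability that $x_a$ blames $z_a$ for every $a \in [s]$ is at most $\lambda^{-s}$.
\end{lemma}

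\begin{proof}
If $x \in B$, then none of the conditional probabilities above is zero, and the product of the $Z_i(x)$ telescopes. Hence
$$\prod_z \Lambda(x,z) = \frac{1}{\Prob(x \in B)} \ge D^{32tD} \ge \lambda^{D+1}.$$
There are at most $D+1$ directions at $x$, so the first claim follows. For the second, observe that by disjointness the product $\prod_a \Lambda(x_a,z_a)$ contains at most one factor $Z_i(\cdot)$ for each $i$. It therefore has expectation $1$, and the claim follows from Markov's inequality.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:thread}}

We will use the local lemma in its symmetric form~\cite{AS,EL}: if each of finitely many events has probability at most $p$, and is mutually independent of all but at most $d$ of the others, and $ep(d+1) \le 1$, then with positive probability none of them occurs.

For each path $P$ with $T$ interior nodes, let $A_P$ be the event that at least $R$ of these nodes blame a direction that leaves $P$.

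\begin{lemma}\label{lem:lll}
With positive probability, none of the events $A_P$ occurs.
\end{lemma}

\begin{proof}
There are at most $2^T D^R$ ways to choose $R$ interior nodes of $P$ and a direction at each. By Observation~\ref{obs:disjoint} and Lemma~\ref{lem:blame}, it follows that $\Prob(A_P) \le D^{T+R} \lambda^{-R}$. The event $A_P$ is determined by the variables within distance $R$ of $P$. The number of our paths that come within distance $2R$ of $P$, including $P$ itself, is at most
$$(T+2)^2 \cdot D^{2R+1} \cdot D^{T+1} \le D^{2T+2R+2},$$
since $T \ge 6$. As $3T+3R+3 \le 24tR$, we have
$$e \cdot D^{T+R} \lambda^{-R} \cdot D^{2T+2R+2} \le D^{24tR} \lambda^{-R} = 1,$$
and so the local lemma applies.
\end{proof}

To finish, we follow a random non-backtracking walk, a device familiar from~\cite{AHL}.

\begin{proof}[Proof of Lemma~\ref{lem:thread}]
Fix an outcome in which none of the events $A_P$ occurs. Suppose that $H$ is a non-empty subgraph of $\Gamma[B \cup N_R(x_0)]$ with minimum degree at least two and no thread with $t$ nodes. For each node $x$ of $H$, let $\pi(x)$ be a direction that $x$ blames if $x \in B$, and let $\pi(x)$ be the direction from $x$ to $x_0$ otherwise.

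Let $(z_0,z_1)$ be a uniformly random ordered pair of adjacent nodes of $H$. For each $i \in [T]$, let $z_{i+1}$ be a uniformly random neighbour of $z_i$ in $H$ other than $z_{i-1}$. By the girth condition, $P = z_0 \cdots z_{T+1}$ is a path. The uniform distribution on ordered adjacent pairs is stationary for this walk. Hence, conditional on $z_i = x$, the pair $(z_{i-1},z_{i+1})$ is a uniformly random ordered pair of distinct neighbours of $x$ in $H$. If $x$ has degree $d \ge 3$ in $H$, then it follows that $\pi(x)$ leaves $P$ with conditional probability at least $(d-2)/d \ge 1/3$.

Since $H$ has no thread with $t$ nodes, at least $T/t = 3(R+1)$ of the interior nodes of $P$ have degree at least three in $H$. Taking expectations, we find a path $P$ with at least $R+1$ interior nodes $x$ such that $\pi(x)$ leaves $P$. If such a node is not in $B$, then $x_0 \in Q(x,\pi(x))$, and by Observation~\ref{obs:disjoint} this happens for at most one of them. Thus $A_P$ occurs, which is a contradiction.
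\end{proof}

\section{Repairing a colouring}\label{sec:repair}

In this section we prove Theorem~\ref{thm:systems} for systems with bounded degrees and bounded edges.

\begin{prop}\label{prop:bounded}
For all integers $k,m \ge 2$ and $D \ge 3$, there exists $g = (kmD)^{O(1)}$ with the following property. Every separated $(1/m)$-sparse system of girth at least $g$, whose lists have size at most $k$, and whose incidence graph has maximum degree at most $D$, has a proper colouring.
\end{prop}

We begin by choosing the parameters. Set
$$M := 1 + \big\lceil km \log\big( 2km D^{2m+3} \big) \big\rceil \qquad \text{and} \qquad t := 8(M+m+1),$$
and let $J$ be the least positive integer such that
\begin{equation}\label{eq:J}
D \cdot JM \cdot km\, 2^{-J} \le D^{-32tD}.
\end{equation}
Finally, set
$$K := JM, \qquad R := (2m+2)K+1 \qquad \text{and} \qquad g := 4tR+1.$$
Each of these numbers is bounded by a polynomial in $k$, $m$ and $D$.

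Suppose that the proposition is false, and fix a counterexample with as few edges as possible. It has an edge, and every edge has a forbidden pattern. It has no edge of size one. Indeed, we could delete such an edge, together with the colour that it forbids and all patterns that use this colour at its vertex; this would not change $\rho_{1/m}$, and would give a smaller counterexample.

Fix an edge $f_0$ and a vertex $v_0 \in f_0$. By minimality, there is a colouring $\sigma$ that violates $f_0$ and no other edge. Fix weights $\theta$ as in Lemma~\ref{lem:hall}, and let $\Gamma$ be the incidence graph, which has girth greater than $8tR$. All distances in this section are measured in $\Gamma$.

\subsection{A random move}

Given a vertex $u$ and a colour $c \in L(u) \setminus \{\sigma(u)\}$, we say that an edge $f \ni u$ \emph{blocks} $(u,c)$ if $f$ is violated by the colouring obtained from $\sigma$ by giving $u$ the colour $c$. We then also say that $f$ blocks $u$. The following observation fails for graph colouring, where an edge can block both of its ends.

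\begin{observation}\label{obs:block}
Each edge blocks at most one pair $(u,c)$.
\end{observation}

\begin{proof}
If $f$ blocked two pairs, then $F(f)$ would contain two distinct patterns, each of which differs from $\sigma$ at one vertex. They would differ from each other at no more than two vertices, which is impossible in a separated system.
\end{proof}

For each vertex $u$ and each $c \in L(u) \setminus \{\sigma(u)\}$, define
$$q(u,c) := \max\bigg\{ 0, \; 1 - \sum_{f \text{ blocks } (u,c)} \theta(f,u) \bigg\} \qquad \text{and} \qquad w(u) := \sum_{c \ne \sigma(u)} q(u,c).$$
By Observation~\ref{obs:block} and~\eqref{eq:theta},
\begin{equation}\label{eq:w}
w(u) \ge |L(u)| - 1 - \sum_{f \text{ blocks } u} \theta(f,u) \ge \frac{1}{m} + \sum_{\substack{f \ni u \\ f \text{ does not block } u}} \theta(f,u).
\end{equation}
In particular, $1/m \le w(u) \le k$.

\begin{definition}\label{def:move}
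A \emph{move} at $u$ is the following random experiment. First \emph{propose} a colour $c \ne \sigma(u)$, chosen with probability $q(u,c)/w(u)$. Then, for each edge $f$ that blocks $(u,c)$, \emph{call} one vertex $v \in f \setminus \{u\}$, chosen with probability $\theta(f,v)/\big(1-\theta(f,u)\big)$.
\end{definition}

This is well defined, since $q(u,c) > 0$ implies that $\theta(f,u) < 1$ for each edge $f$ that blocks $(u,c)$. A move may call many vertices. The next lemma shows that, nevertheless, no vertex is called too often.

\begin{lemma}\label{lem:contract}
For every vertex $v$,
$$\sum_{u \in V} w(u) \cdot \Prob\big( \textup{a move at $u$ calls $v$} \big) \le \bigg( 1 - \frac{1}{km} \bigg) w(v).$$
\end{lemma}

\begin{proof}
Suppose that $f$ blocks $(u,c)$, and that $v \in f \setminus \{u\}$. Since $q(u,c) \le 1 - \theta(f,u)$, a move at $u$ calls $v$ from $f$ with probability at most $\theta(f,v)/w(u)$. By Observation~\ref{obs:block}, each edge $f \ni v$ arises in this way for at most one pair $(u,c)$, and if it does then it does not block $v$. By~\eqref{eq:w}, the sum is therefore at most $w(v) - 1/m$. The claim follows since $w(v) \le k$.
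\end{proof}

\subsection{The vertices that may be recoloured}

We now arrange moves into $K$ rounds, indexed cyclically by $j \in \Z/K\Z$. Round $j$ is \emph{special} if $M$ divides $j$, and \emph{ordinary} otherwise. In each ordinary round $j$ we make a move at every vertex $u$, and write $\Phi_j(u)$ for the set of vertices that it calls. All of these moves are independent. In a special round $j$, we let $\Phi_j(u)$ be the set of all vertices within distance $2m+2$ of $u$. For $X \subseteq V$, write $\Phi_j(X) := \bigcup_{u \in X} \Phi_j(u)$.

For each $j \in \Z/K\Z$, define
$$W_j := \Phi_{j-1} \circ \Phi_{j-2} \circ \cdots \circ \Phi_{j-K}(V).$$
Also set $Y_0 := \{v_0\}$, and $Y_j := \Phi_{j-1}(Y_{j-1})$ for $1 \le j < K$. Finally, set
$$U_j := W_j \cup Y_j \qquad \text{and} \qquad U := \bigcup_j U_j.$$
Observe that $\Phi_j(W_j) \subseteq W_{j+1}$ for every $j$, and that $\Phi_{K-1}(Y_{K-1}) \subseteq W_0$. Hence
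\begin{equation}\label{eq:closed}
\Phi_j(U_j) \subseteq U_{j+1} \quad \text{for every } j \in \Z/K\Z.
\end{equation}
Moreover, $f_0 \subseteq Y_1 \subseteq U$, since round $0$ is special.

\begin{lemma}\label{lem:rare}
We have $\Prob(v \in W_j) \le km\, 2^{-J}$ for every vertex $v$ and every $j$.
\end{lemma}

\begin{proof}
Call a random set $X \subseteq V$ \emph{$b$-bounded} if $\Prob(u \in X) \le b\, w(u)$ for every $u \in V$. The set $V$ is $m$-bounded. Let $X$ be $b$-bounded. If round $i$ is ordinary and $X$ is independent of its moves, then $\Phi_i(X)$ is $(1-1/km)b$-bounded, by Lemma~\ref{lem:contract}. If round $i$ is special, then
$$\Prob\big( v \in \Phi_i(X) \big) \le D^{2m+3} \cdot bk \le km D^{2m+3} \cdot b\, w(v),$$
since at most $D^{2m+3}$ vertices lie within distance $2m+2$ of $v$.

The definition of $W_j$ uses each round exactly once, so the required independence holds at every step. There are $J$ special rounds and $J(M-1)$ ordinary rounds, and
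$$\bigg( 1 - \frac{1}{km} \bigg)^{M-1} km D^{2m+3} \le \frac{1}{2}$$
by our choice of $M$. Thus $W_j$ is $(m2^{-J})$-bounded, and the lemma follows since $w(v) \le k$.
\end{proof}

We can now apply the result of the previous section. Let $U^+$ be the set of nodes of $\Gamma$ that consists of the vertices in $U$ and the edges that meet $U$.

\begin{lemma}\label{lem:outcome}
There is an outcome of the moves for which every non-empty subgraph of $\Gamma[U^+]$ with minimum degree at least two contains a thread with $t$ nodes.
\end{lemma}

\begin{proof}
For each vertex $u$, let $\xi_u$ record all of the moves at $u$, and for each edge $f$ let $\xi_f$ be constant. Let $B$ consist of the vertices in $\bigcup_j W_j$ and the edges that meet this set. Every element of $\Phi_j(u)$ is within distance $2m+2$ of $u$. It follows that $B$ is $R$-local, and that $U^+ \subseteq B \cup N_R(v_0)$. By Lemma~\ref{lem:rare} and~\eqref{eq:J}, each node lies in $B$ with probability at most $DK \cdot km\, 2^{-J} \le D^{-32tD}$. The claim therefore follows from Lemma~\ref{lem:thread}.
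\end{proof}

\subsection{A minimal obstruction}

Fix an outcome as in Lemma~\ref{lem:outcome}. Say that a vertex is \emph{open} if it is within distance $2m$ of a vertex of $U_j$ for some special round $j$. By~\eqref{eq:closed}, each open vertex lies in $U$, and so does every vertex that shares an edge with it.

We define new lists as follows. If $v$ is open, then $L'(v) := L(v)$. Otherwise, $L'(v)$ consists of $\sigma(v)$, together with the colour proposed at $v$ in each ordinary round $j$ such that $v \in U_j$. Note that $|L'(v)| \ge 2$ if $v \in U$, and that $L'(v) = \{\sigma(v)\}$ if $v \notin U$. A forbidden pattern is \emph{live} if it gives each of its vertices a colour from the new list.

Since the system has no proper colouring, there is a minimal set of edges $E^*$ such that every colouring from the lists $L'$ violates a member of $E^*$. Let $H$ be the subgraph of $\Gamma$ induced by $E^*$ and the vertices of $U$ that lie in members of $E^*$.

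\begin{lemma}\label{lem:obstruction}
The graph $H$ has the following properties.
\begin{itemize}
\item[$(a)$] Every $f \in E^*$ has a live pattern, and contains at least two vertices of $U$.
\item[$(b)$] For each vertex $v \in U$ that lies in $H$, there are distinct edges $f_c \in E^*$, one for each $c \in L'(v)$, such that $v \in f_c$ and some live pattern of $f_c$ gives $v$ the colour $c$.
\end{itemize}
In particular, $H$ is a non-empty subgraph of $\Gamma[U^+]$ with minimum degree at least two.
\end{lemma}

\begin{proof}
Each $f \in E^*$ has a live pattern, by minimality. This pattern can differ from $\sigma$ only at vertices of $U$, so we are done if it differs from $\sigma$ at two or more vertices. If it agrees with $\sigma$ everywhere, then $f = f_0 \subseteq U$, and $|f_0| \ge 2$. In the remaining case, $f$ blocks a pair $(u,c)$ with $u \in U$ and $c \in L'(u)$. If $u$ is open, then $f \subseteq U$. If not, then $c$ was proposed at $u$ in an ordinary round $j$ with $u \in U_j$. That move called a vertex of $f \setminus \{u\}$, which lies in $U$ by~\eqref{eq:closed}. This proves $(a)$.

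For $(b)$, the minimality of $E^*$ gives a colouring from the lists $L'$ that violates none of the edges of $E^*$ that avoid $v$. For each $c \in L'(v)$, giving $v$ the colour $c$ must therefore violate some edge $f_c \in E^*$ that contains $v$. These edges are distinct, because two forbidden patterns of one edge cannot differ at exactly one vertex.
\end{proof}

It remains to show that $H$ has no long thread. We will see that a thread must follow the moves for many consecutive rounds, and must therefore run into a special round.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Set $\ell := M+m$. By Lemmas~\ref{lem:outcome} and~\ref{lem:obstruction}, $H$ contains a thread with $t = 8\ell+8$ nodes. Hence it contains a thread
$$v_1, \, f_1, \, v_2, \, f_2, \, \ldots, \, f_{2\ell+1}, \, v_{2\ell+2}$$
that does not pass through $f_0$, where the $v_i$ are vertices and the $f_i$ are edges.

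By Lemma~\ref{lem:obstruction}$(b)$, we have $L'(v_i) = \{\sigma(v_i),\alpha_i\}$ for some colour $\alpha_i \ne \sigma(v_i)$. Also $f_i \cap U = \{v_i,v_{i+1}\}$, and we claim that $f_i$ has exactly one live pattern. If $|f_i| = 2$, this follows from Definition~\ref{def:separated}$(ii)$. Otherwise it follows from Definition~\ref{def:separated}$(i)$, since all live patterns agree with $\sigma$ on $f_i \setminus U$. Applying Lemma~\ref{lem:obstruction}$(b)$ again, we see that the live patterns of $f_{i-1}$ and $f_i$ give different colours to $v_i$.

Call $f_i$ \emph{forward} if its live pattern agrees with $\sigma$ at $v_{i+1}$, and \emph{backward} if it agrees with $\sigma$ at $v_i$. No $f_i$ is both, since $f_i \ne f_0$. If $f_i$ is not forward, then its pattern gives $v_{i+1}$ the colour $\alpha_{i+1}$, and so $f_{i+1}$ is backward. Thus, if one of the edges is not forward, then all later edges are backward. It follows that either the first $\ell$ edges are forward or the last $\ell$ edges are backward. Reversing the thread if necessary, we may assume that $f_1,\ldots,f_\ell$ are forward. This means that $f_i$ blocks $(v_i,\alpha_i)$ for each $i \in [\ell]$.

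Suppose now that $i \le \ell$, and that $v_i \in U_j$ for an ordinary round $j$. The colour proposed at $v_i$ in round $j$ lies in $L'(v_i)$, so it is $\alpha_i$. The move therefore calls a vertex of $f_i \setminus \{v_i\}$, and this vertex lies in $U_{j+1}$ by~\eqref{eq:closed}. Since $f_i \cap U = \{v_i,v_{i+1}\}$, we conclude that $v_{i+1} \in U_{j+1}$. As $v_1 \in U$, and every $M$th round is special, it follows that there exist $i \le M$ and a special round $j$ such that $v_i \in U_j$.

The vertices $v_i,\ldots,v_{i+m}$ are all open, and so their original lists have size two. Moreover, the edges $f_i,\ldots,f_{i+m-1}$ are contained in $U$, and so they have size two as well. Setting $S := \{v_i,\ldots,v_{i+m}\}$, we obtain
$$\rho_{1/m}(S) \le (m+1)\bigg( 1 - \frac{1}{m} \bigg) - m < 0.$$
This contradicts the assumption that the system is $(1/m)$-sparse.
\end{proof}

\section{Vertices of large degree, and the proof of Theorem~\ref{thm:systems}}\label{sec:degrees}

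To deduce Theorem~\ref{thm:systems} from Proposition~\ref{prop:bounded}, we will shrink the large edges, and colour the vertices of large degree in advance. The second step is a standard potential argument, of the kind used in~\cite{KY}.

Let $X \subseteq V$, and let $\varphi$ be a proper colouring of the subsystem induced by $X$. The \emph{residual system} has vertex set $V \setminus X$ and the same lists. For each edge $f \not\subseteq X$ it has an edge $f \setminus X$, whose forbidden patterns are the restrictions of those patterns in $F(f)$ that agree with $\varphi$ on $f \cap X$. Any proper colouring of the residual system extends $\varphi$ to a proper colouring of the original system. Passing to the residual system does not decrease the girth. It also preserves separation, since an edge that meets $X$ retains at most one pattern.

\begin{lemma}\label{lem:residual}
Let $\eta > 0$, and let $X_0 \subsetneq V$ satisfy $\rho_\eta(X_0) \le \rho_\eta(V)$. Then there is a set $X$ with $X_0 \subseteq X \subsetneq V$ such that, for every proper colouring of $X$, the residual system is $\eta$-sparse.
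\end{lemma}

\begin{proof}
Choose $X$ to minimize $\rho_\eta(X)$ subject to $X_0 \subseteq X \subsetneq V$. Then $\rho_\eta(X) \le \rho_\eta(X_0) \le \rho_\eta(V)$, so no superset of $X$ has a smaller value. For each $S \subseteq V \setminus X$, the value of $\rho_\eta(S)$ in the residual system is equal to the value of $\rho_\eta(S \cup X) - \rho_\eta(X)$ in the original one, and is therefore non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Set $m := \max\{3,\lceil 1/\eps \rceil\}$ and $D := 2k^2m^2$. Let $g$ be the girth given by Proposition~\ref{prop:bounded} for the parameters $k$, $2m$ and $D$, and note that $g \le (k/\eps)^C$ for an absolute constant $C$. We will show that every separated $(1/m)$-sparse system with lists of size at most $k$ and girth at least $g$ has a proper colouring.

We first reduce to the case in which every edge has size at most $m$. Choose weights $\theta$ as in Lemma~\ref{lem:hall}, and note that each edge has at most $m$ vertices of positive weight. Replace each edge of size greater than $m$ by a subset of size $m$ that contains these vertices, and restrict its forbidden patterns to the subset. The new system is $(1/m)$-sparse, by Lemma~\ref{lem:hall}, and it is separated, since $m \ge 3$. Its girth is at least $g$, and its proper colourings are also proper for the old system.

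For systems with edges of size at most $m$, we use induction on $n := |V|$, the case $n=0$ being trivial. There are at most $kn$ edges, so the set $X_0$ of vertices of degree greater than $D$ satisfies
$$|X_0| \le \frac{kmn}{D} = \frac{n}{2km}.$$
Setting $\eta := 1/(2m)$, it follows that
$$\rho_\eta(X_0) \le k|X_0| \le \frac{n}{2m} \le \rho_{1/m}(V) + \frac{n}{2m} = \rho_\eta(V).$$
Let $X$ be the set given by Lemma~\ref{lem:residual}. By the induction hypothesis, the subsystem induced by $X$ has a proper colouring. The residual system is separated and $\eta$-sparse, it has girth at least $g$, and its incidence graph has maximum degree at most $D$. It therefore has a proper colouring, by Proposition~\ref{prop:bounded}, and hence so does the original system.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
Suppose that $\rho_\eps(V) \ge 0$, and apply Lemma~\ref{lem:residual} with $\eta = \eps$ and $X_0 = \emptyset$. The resulting set $X$ has a proper colouring, by assumption. Theorem~\ref{thm:systems}, applied to the residual system, extends this to a proper colouring of $V$, which is a contradiction.
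\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given lists of size $k$, forbid the monochromatic patterns on each edge of $G$. The resulting system is separated, because the edges have size at least three. Part $(b)$ now follows from Theorem~\ref{thm:systems}. Part $(a)$ follows from Corollary~\ref{cor:minimal}, with every list equal to $[k]$.
\end{proof}

\section{Tutte's construction, and the proof of Theorem~\ref{thm:main}}\label{sec:construction}

It remains to prove the upper bound in Theorem~\ref{thm:main}. The construction follows the same lines as those in~\cite{AHZ,De,KN,KR}, and we claim no novelty for it; we give the details so that the paper is self-contained. We will use the theorem of Erd\H{o}s and Hajnal~\cite{EH} that for all $s,k,g \ge 2$ there is an $s$-uniform hypergraph of girth at least $g$ that is not $k$-colourable.

\begin{prop}\label{prop:upper}
Let $r \ge 3$, $k,g \ge 2$ and $\eps > 0$. There is an $r$-uniform hypergraph of girth at least $g$ that is not $k$-colourable, and in which $e(S) \le (k-1+\eps)|S|$ for every set of vertices $S$.
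\end{prop}

\begin{proof}
We use the following operation. Let $T$ be an $r$-uniform hypergraph of girth at least $g$, and let $A \subseteq V(T)$ be non-empty. Choose an $(r-1)|A|$-uniform hypergraph $\cH$, with vertex set $X$, that has girth at least $g$ and is not $k$-colourable. For each edge $h$ of $\cH$, take a copy $T_h$ of $T$ on new vertices, and partition $h$ into $|A|$ sets of size $r-1$. Add to each of these sets a different vertex of the copy of $A$ in $T_h$, and call the resulting sets the \emph{links} of $T_h$. Let $G$ be the hypergraph formed by all of the copies and their links. In every $k$-colouring of $G$, some edge $h$ of $\cH$ is monochromatic.

We claim that $G$ has girth at least $g$. A cycle that avoids $X$ uses no link, and so it lies in a copy of $T$. Now consider a cycle whose vertices in $X$ are $x_1,\ldots,x_p$, in cyclic order. The part of the cycle between $x_i$ and $x_{i+1}$ uses only the edges and links of a single copy $T_{h_i}$. Each vertex of $X$ lies in at most one link of each copy, so $p \ge 2$ and consecutive $h_i$ are distinct. Thus $x_1,h_1,\ldots,x_p,h_p,x_1$ is a non-backtracking closed walk in the incidence graph of $\cH$, and hence $p \ge g$, as claimed.

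We now argue by induction on $k$. For $k=2$, let $T$ be the following hypertree. Start with a \emph{central} edge, whose vertices have depth $0$. For each $i < d$, attach to every vertex of depth $i$ an edge containing $r-1$ new vertices of depth $i+1$. Choose $d$ so that $v(T) \ge 1/\eps$, and let $A$ be the set of vertices of depth $d$. Suppose that $G$ has a proper $2$-colouring, and let $h$ be monochromatic. The vertices of depth $d$ in $T_h$ all receive the colour that is not used on $h$. Working towards the central edge, we find that each depth is monochromatic in turn. The central edge is therefore monochromatic, a contradiction.

To bound the density, assign each link and each non-central edge of $T_h$ to the vertex of $T_h$ at which it was attached, so that each vertex receives exactly one. It follows that a set $S$ contains at most $|S \cap V(T_h)|+1$ of the edges and links of $T_h$. If equality holds, then $S$ contains the central edge, and contains the edge assigned to each of its vertices in $T_h$; hence $V(T_h) \subseteq S$. In either case the number is at most $(1+\eps)|S \cap V(T_h)|$, and summing over $h$ gives $e(S) \le (1+\eps)|S|$.

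For $k \ge 3$, let $T$ be the hypergraph constructed for $k-1$, and let $A = V(T)$. If $h$ is monochromatic in a proper $k$-colouring of $G$, then its colour does not appear on $T_h$, which is impossible. Each link contains exactly one vertex outside $X$, and each such vertex lies in exactly one link. Therefore
$$e(S) \le (k-2+\eps)|S \setminus X| + |S \setminus X| \le (k-1+\eps)|S|$$
for every set $S$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypergraph in Proposition~\ref{prop:upper} contains a $(k+1)$-critical subhypergraph, and so $d_r(k,g) \le k-1+\eps$ for every $g$ and every $\eps > 0$. On the other hand, Theorem~\ref{thm:lower}$(a)$ gives $d_r(k,g) \ge k-1-\eps$ whenever $0 < \eps < 1$ and $g \ge (k/\eps)^C$. The theorem follows.
\end{proof}

\end{document}
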